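\documentclass{amsart}
\usepackage{amssymb}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\sm{\operatorname{sm}}
\def\cm{\operatorname{cm}}
\def\zm{\operatorname{zm}}
\def\Car{\mathcal{C}}
\def\As{\mathcal{A}}
\renewcommand{\arraystretch}{1.25}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcounter{noteno}
\newenvironment{Note}{\refstepcounter{noteno}\begin{small}\medbreak\par\noindent{\bf Note~\thenoteno.}}{\hfill$\Box$\end{small}\par\medbreak}

\begin{document}

\title[Fourteen continued fractions]{The Fermat cubic, fourteen continued fractions, and an arithmetic excursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conrad and Flajolet published six continued fractions, with sextic numerators and cubic denominators, for Laplace transforms of Dixon's elliptic functions. We evaluate eight more, in terms of Dixon's functions and their integrals. Two of them unfold into Stieltjes fractions whose coefficients are perfect cubes. We then prove that the list ends there: up to scaling, exactly fourteen such fractions with complex polynomial coefficients are Laplace transforms of meromorphic functions, and exactly six come from elliptic functions.
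\end{abstract}

\maketitle

Stieltjes~\cite{St} and Rogers~\cite{Ro} discovered that the Laplace transforms of the Jacobian elliptic functions have continued fractions whose coefficients are polynomials in the depth. About a century later, Conrad did the same for the functions $\sm,\cm$ that parametrize the Fermat cubic. His six $J$-fractions and three $S$-fractions are Theorems~1 and~2 of his paper with Flajolet~\cite{CF}. The $J$-fractions have the same degrees, three and six, as Ap\'ery's fraction for $\zeta(3)$. Their numerators use up all the ways of cutting $1,1,2,2,3,3,\ldots$ into sextuples, and the authors took such patterns as a sign that their lists were complete.

Here is a fraction that is not on those lists:
\begin{equation}\label{cubes}
\int_0^\infty u\,\cm(u)\,e^{-u/x}\,du=
\cfrac{x^2}{1+\cfrac{2^3x^3}{1+\cfrac{3^3x^3}{1+\cfrac{5^3x^3}{1+\cfrac{6^3x^3}{1+\cfrac{8^3x^3}{\ddots}}}}}}\,.
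\end{equation}
Its contraction is one of \emph{eight} further cubic--sextic fractions that we evaluate. Our main result, Theorem~\ref{main}, is that \emph{there are no others}, even if all meromorphic functions are allowed. No periodicity, differential equation or addition formula is assumed, and the coefficients may be arbitrary complex numbers. In particular, Conrad's six fractions are complete among elliptic functions.

The closest earlier work known to us, besides~\cite{CF}, is that of Gilewicz, Leopold, Ruffing and Valent~\cite{GLRV}, who study Conrad's coefficients with a shifted depth. Bacher and Flajolet~\cite{BF} found a fraction of another type by expanding $\sm$ at a different point, and Cohen's dictionary~\cite{Co} collects many fractions for Jacobian functions. We have not met the eight fractions, or the completeness theorem, in the literature.

\medskip\noindent{\bf Plan of the paper.}
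Section~\ref{dixon} introduces the functions. Section~\ref{fourteen} derives the fourteen fractions and states the completeness theorem, whose proof takes three steps. In Section~\ref{poles}, the poles of a meromorphic function determine the periods of a sequence of differential forms. In Section~\ref{primes}, reduction modulo primes shows that these forms are exact and locates the roots of the numerators. Section~\ref{count} sorts out the remaining candidates. Section~\ref{further} contains some complements.

\section{Dixon's functions and one of their integrals}\label{dixon}

The functions $s=\sm(u)$ and $c=\cm(u)$ are defined by
\[
s'=c^2,\quad c'=-s^2,\quad s(0)=0,\quad c(0)=1,\qquad\hbox{so that}\quad s^3+c^3=1 .
\]
They are elliptic~\cite{Di}. Put $\zeta=e^{2\pi i/3}$ and $\varrho=\int_0^1(1-y^3)^{-2/3}dy$. In the disc $|u|\le\varrho$, the only zero of $s$ is $0$, the zeros of $c$ are the points $\zeta^j\varrho$, and the poles are the points $-\zeta^j\varrho$. All are simple.

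We need one more function,
\[
\zm(u):=\int_0^u\frac{s}{c^2}\,du=\frac{s^2}{c}-\int_0^u sc\,du .
\]
Since $((sc)')^2=1-4(sc)^3$, the function $-sc$ is a translate of a $\wp$-function. Thus $\zm$ is an elliptic function plus a translated Weierstra{\ss} zeta function, up to sign. It is meromorphic but not elliptic.

Write $F(\alpha,\beta;\gamma)$ for ${}_2F_1[\alpha,\beta;\gamma;s^3]$. Then
\begin{equation}\label{closed}
\begin{gathered}
sF(\tfrac13,\tfrac23;\tfrac43)=u,\qquad
s^2F(\tfrac13,1;\tfrac53)=2c\zm,\qquad
F(-\tfrac13,\tfrac13;\tfrac23)=c^{-1}-s\zm,\\
s^2F(-\tfrac13,1;\tfrac43)=\tfrac12(s^2+usc^2),\qquad
s^4F(\tfrac13,\tfrac53;\tfrac73)=\tfrac23(u+us^3-sc).
\end{gathered}
\end{equation}
Indeed, $\frac1ns^nF(\alpha,\frac n3;\frac n3+1)$ is a primitive of $s^{n-1}c^{2-3\alpha}$. Together with Euler's transformation and the identities $(\zm-1/(sc))'=c/s^2$ and $(u+s/c^2)'=2/c^3$, this gives the first four formul{\ae}. In the fifth, the coefficient of $s^{3l+4}$ on both sides is $\frac{(2/3)_l}{l!}\frac{2(3l+2)}{(3l+1)(3l+4)}$.

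\section{Fourteen fractions}\label{fourteen}

As in~\cite{CF}, Laplace transforms are formal: $\int_0^\infty\phi(u)e^{-u/x}du$ is the result of replacing each $u^\nu$ in the expansion of $\phi$ by $\Gamma(\nu+1)x^{\nu+1}$.

\begin{definition}
A \emph{cubic--sextic fraction} is a formal power series
\[
J(x)=\cfrac{1}{1+b(0)x^3-\cfrac{a(1)x^6}{1+b(1)x^3-\cfrac{a(2)x^6}{\ddots}}}\,,
\]
where $a,b\in\C[n]$, $\deg a=6$, $\deg b\le3$, and $a(n)\ne0$ for $n=1,2,\ldots$ A \emph{rescaling} replaces $(a,b)$ by $(\kappa^2a,\kappa b)$, with $\kappa\ne0$.
\end{definition}

\subsection{Six families of $J$-fractions.}
Conrad's fractions rest on the following identity, valid for $j=0,1$ and all complex $m$:
\begin{equation}\label{third}
\partial_u^3(s^mc^j)=\bigl(m(m-1)(m-2)s^{-3}-\gamma_j(m)+(m+j)(m+j+1)(m+j+2)s^3\bigr)s^mc^j.
\end{equation}
Here $\gamma_0=2m^3+2m$ and $\gamma_1=2m^3+3m^2+5m+2$. We show that a three-term relation survives the insertion of a suitable hypergeometric factor. Set
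\[
\phi_m=s^mc^j\,F\Bigl(\frac g3,\frac{m+k}3;\frac{m+3-i}3\Bigr),
\]
where $(g,i,j,k)$ is one of the six quadruples in Figure~\ref{list}.

\begin{figure}[t]\small
\[
\begin{array}{c|c|l|l}
\hline
&(g,i,j,k)&\hbox{coefficients}&\hbox{functions}\\ \hline
{\rm I}&(0,0,0,0)&A=m(m-1)^2(m-2)^2(m-3)&\phi_1=\sm,\quad\phi_2=\sm^2\\
&&B=2m^3+2m&\phi_3=\sm^3\\ \hline
{\rm II}&(0,0,1,1)&A=m^2(m-1)^2(m-2)^2&\phi_0=\cm,\quad\phi_1=\sm\cm\\
&&B=2m^3+3m^2+5m+2&\phi_2=\sm^2\cm\\ \hline
{\rm III}&(1,0,1,1)&A=(m-1)^3(m-2)^3&\phi_1=u\cm\\
&&B=(m-1)^3+(m+1)^3&\phi_2=2\cm^2\zm\\ \hline
{\rm IV}&(-1,1,0,1)&A=m^3(m-2)^3&\phi_0=1/\cm-\sm\zm\\
&&B=m^3+(m+1)^3&\phi_2=\frac12(\sm^2+u\sm\cm^2)\\ \hline
{\rm V}&(1,0,0,1)&A=(m-1)^2(m-2)^3(m-4)&\phi_2=2\cm\zm\\
&&B=m^3+(m-1)^3-1&\phi_4=\frac23(u+u\sm^3-\sm\cm)\\ \hline
{\rm VI}&(1,1,0,0)&A=m(m-2)^3(m-3)^2&\phi_2=u\sm\\
&&B=m^3+(m-1)^3+1&\phi_3=2\sm\cm\zm\\ \hline
\end{array}
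\]
\caption{\label{list}The fourteen fractions. Families I and II are Conrad's. Juxtaposition denotes products.}
\end{figure}

Suppose first that $m\notin\Z$, and identify $s^mc^j\,\Gamma(\frac{m+k}3)/\Gamma(\frac{m+3-i}3)$ with the monomial $\tau^{m/3}$. With $\vartheta=3\tau\,d/d\tau$, Equation~\eqref{third} turns $\partial_u^3$ into
\[
\mathcal H=\tau^{-1}L(\vartheta)-\gamma_j(\vartheta)+\tau R(\vartheta)=\sum_{n=0}^3h_n(\tau)\vartheta^n,
\]
where
\[
L(m)=m(m-1)(m-2)\frac{m+k-3}{m-i},\quad
R(m)=(m+j)(m+j+1)(m+j+2)\frac{m+3-i}{m+k}
\]
are again cubic polynomials. The function $\phi_m$ becomes a multiple of $\tau^{m/3}y$, with $y=(1-\tau)^{-g/3}$.

We have $h_3=(1-\tau)^2/\tau$ and $h_2(1)=0$. So only the term of order zero in $y^{-1}\mathcal Hy$ can have a pole at $\tau=1$. That pole is at most simple, with residue
\[
-g\,\bigl[(g+3)(g+6)-h_2'(1)(g+3)+h_1(1)\bigr].
\]
In families III--VI, the pair $(h_2'(1),h_1(1))$ equals $(13,24)$, $(8,6)$, $(10,12)$, $(10,12)$, and the residue vanishes. The coefficients of $y^{-1}\mathcal Hy$ are therefore Laurent polynomials. Expansion at $0$ and $\infty$ gives
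\[
y^{-1}\mathcal Hy=\tau^{-1}L(\vartheta)-B(\vartheta)+\tau R(\vartheta-g),\qquad
B(m)=\gamma_j(m)-\tfrac g3\bigl(L(m+3)-L(m)\bigr).
\]
With $A(m)=L(m)R(m-3-g)$, this reads
\[
\phi_m'''=m(m-1)(m-2)\phi_{m-3}-B(m)\phi_m+\frac{A(m+3)}{(m+1)(m+2)(m+3)}\phi_{m+3}.
\]
The polynomials $A,B$ are those of Figure~\ref{list}.

Write the Laplace transform of $\phi_m$ as $\Gamma(m+1)x^{m+1}Q_m(x)$. The coefficient of $x^{3l}$ in $Q_m$ is $(m+1)\cdots(m+3l)\,[u^{m+3l}]\phi_m$. It is a polynomial in $m$, because the product cancels the hypergeometric denominators. Consequently, for \emph{all} $m\in\C$,
\begin{equation}\label{rec}
Q_{m-3}=(1+B(m)x^3)\,Q_m-A(m+3)x^6\,Q_{m+3}.
\end{equation}
Iterating, we find that $Q_m/Q_{m-3}$ is the fraction $J$ with
\begin{equation}\label{shift}
a(n)=A(m+3n),\qquad b(n)=B(m+3n).
\end{equation}

For each $\phi_m$ in the figure, $Q_{m-3}=1$. When $m\le2$, the product above, taken at $m-3$, has a vanishing factor for $l\ge1$. This factor is not cancelled, since $g=0$ or $m\ne i$. When $m=3$ or $4$, the function $\phi_{m-3}$ is $1$ or $u$. The closed forms come from~\eqref{closed}. We have proved:

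\begin{theorem}\label{J}
For each of the fourteen functions $\phi_m$ in Figure~\ref{list},
\[
\int_0^\infty\phi_m(u)e^{-u/x}du=m!\,x^{m+1}J(x),
\]
where $J$ is the cubic--sextic fraction with coefficients~\eqref{shift}.
\end{theorem}

\subsection{Two $S$-fractions made of cubes.}
The fraction $1/(1+\alpha_1x^3/(1+\alpha_2x^3/\cdots))$ contracts to the $J$-fraction with $a(n)=\alpha_{2n-1}\alpha_{2n}$ and $b(n)=\alpha_{2n}+\alpha_{2n+1}$, where $\alpha_0=0$. The first entries of families III and IV are of this form.

\begin{theorem}\label{S}
The Laplace transform of $u\cm(u)$ is $x^2$ times the $S$-fraction with $\alpha_{2n-1}=(3n-1)^3$ and $\alpha_{2n}=(3n)^3$, as in~\eqref{cubes}. That of $1/\cm(u)-\sm(u)\zm(u)$ is $x$ times the $S$-fraction with $\alpha_{2n-1}=(3n-2)^3$ and $\alpha_{2n}=(3n)^3$.
\end{theorem}

Up to signs, the two series have coefficients $1,8,280,36800,\ldots$ and $1,1,28,2512,\ldots$

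\subsection{Completeness.}

\begin{theorem}\label{main}
Let $J$ be a cubic--sextic fraction. Suppose that, for some integer $m\ge0$, the series $x^{m+1}J(x)$ is the formal Laplace transform of a function meromorphic in $\C$. Then $J$ is a rescaling of one of the fourteen fractions of Theorem~\ref{J}. If the function is elliptic, then $J$ is a rescaling of one of Conrad's six.
\end{theorem}

The second assertion follows from the first. Under translation by a suitable period, each of the eight new functions increases by a nonconstant elliptic function, so none of its derivatives is elliptic. The next three sections prove the first assertion.

\section{First step: poles and periods}\label{poles}

Write $J=\sum(-1)^n\mu_nx^{3n}$. The hypothesis implies that
\[
f(u):=\sum_{n\ge0}\mu_n\frac{u^{3n}}{(3n)!}
\]
is meromorphic. Rescale so that $a$ is monic and $b=\beta n^3+\cdots$ with $\beta\ne-2$.

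\subsection{An operator and a curve.}
Factor $a=a^-a^+$ into monic cubics. With $\theta=t\,d/dt$ and $\chi=t+\beta+t^{-1}$, set
\[
H=t^{-1}a^-(\theta)+b(\theta)+t\,a^+(\theta+1)=\chi\theta^3+c_2\theta^2+c_1\theta+c_0 .
\]
Call $0$, $\infty$ and the zeros of $\chi$ the \emph{cone points}. Let $\Sigma$ be the smooth projective curve $v^3\chi(t)=1$, with its automorphism $\sigma:v\mapsto\zeta v$. It has genus~1 if $\beta=2$ and genus~2 otherwise. It has one point over each cone point, and $\Sigma^\circ$ denotes the complement of these points. The form $\omega=v\,dt/t$ is holomorphic.

The metric $|\omega|$ on the $t$-sphere is flat. Its angle is $2\pi/3$ at $0$, at $\infty$ and at a double zero of $\chi$, and $4\pi/3$ at a simple zero. We use the flat coordinate $\xi=\int_0^t\omega$. Near the origin, $t$ is a holomorphic function of $\xi^3$.

The equation $Hy=z^3y$ has a formal (WKB) solution $\exp\int S$, where $S=r\,dt/t=z\omega+S_0+S_1z^{-1}+\cdots$ is determined by
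\begin{equation}\label{ric}
\chi(r^3+3r\,\theta r+\theta^2r)+c_2(r^2+\theta r)+c_1r+c_0=z^3 .
\end{equation}
Solving this recursively only requires divisions by $3/v$. The forms $S_k$ are regular on $\Sigma^\circ$, and $\sigma^*S_k=\zeta^{-k}S_k$. By induction, their poles have order at most $k+1$ over $0,\infty$, and at most $4k+4$ elsewhere. Abel's formula for the Wronskian of the three solutions attached to $z,\zeta z,\zeta^2z$ gives
\begin{equation}\label{wr}
3\sum_{k\ge1}S_{3k}z^{-3k}=-d\log W.
\end{equation}
Here $W=1+O(z^{-3})$ is the determinant of the three vectors $(1,r,r^2+\theta r)$, divided by its leading term. So $S_k$ is exact for $k=3,6,\ldots$ For the other $k\ge1$ it has no residues, since $\sigma$ fixes its poles.

Let $P_n$ be the orthogonal polynomials of the fraction, so that $P_{-1}=0$, $P_0=1$ and $\lambda P_n=P_{n+1}+b(n)P_n+a(n)P_{n-1}$. Their generating function
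\[
\psi(t,\lambda)=\sum_{n\ge0}\frac{P_n(\lambda)\,t^n}{a^-(1)\cdots a^-(n)}=\sum_{l\ge0}\psi_l(t)\lambda^l
\]
satisfies $H\psi=\lambda\psi+a^-(0)/t$. Put
\[
\Phi(u,t)=\sum_l\psi_l(t)f^{(3l)}(u)=\sum_n\Phi_n(t)\frac{u^{3n}}{(3n)!}.
\]
Orthogonality gives $\Phi_0=1$, and $\Phi_{n+1}$ is $H\Phi_n$ without its term in $t^{-1}$. Hence $\Phi_n$ is a polynomial of degree exactly $n$, with coefficients at most $C^n(3n)!$. In particular, for some constant $C$,
\begin{equation}\label{conv}
\Phi(u,t)\ \hbox{converges when}\ C|u|^3\max(1,|t|)<1 .
\end{equation}

\subsection{Large values of $z$.}

\begin{lemma}\label{local}
There are a constant $\alpha$ and functions $M_k$, holomorphic in a disc about $0$, with $M_0(0)\ne0$, such that for small $\xi\ne0$ and $z\xi\to+\infty$,
\[
\psi(t(\xi),z^3)\sim e^{z\xi}\sum_{k\ge0}M_k(\xi^3)(z\xi)^{\alpha-k}.
\]
The expansion may be differentiated with respect to $\xi$.
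\end{lemma}

\begin{proof}
Use the variable $w=(\xi/3)^3=t+O(t^2)$ and let $\vartheta=w\,d/dw$. Then $wH=a^-(\vartheta)+wR(w,\vartheta)$, where $R$ has order at most two and holomorphic coefficients. Write $\psi_l=w^lE_l(w)/(a^-(1)\cdots a^-(l))$. The relation $H\psi_l=\psi_{l-1}$ becomes
\begin{equation}\label{El}
\bigl(a^-(l+\vartheta)+wR(w,l+\vartheta)\bigr)E_l=a^-(l)E_{l-1},\qquad E_l(0)=1.
\end{equation}
For fixed $j$, the coefficient $[\lambda^{n-j}]P_n$ is eventually a polynomial in $n$. So $[w^j]E_l$ is eventually rational in $l$, and by~\eqref{El} and induction on $j$ it is bounded. Expanding these rational functions yields a formal solution $\sum e_k(w)l^{-k}$ of~\eqref{El}. Each $e_k$ solves an equation $(3\vartheta-k+O(w))e_k=$ an expression in $e_0,\ldots,e_{k-1}$. Hence all the $e_k$ converge in a fixed disc.

Use the $\ell^1$ norm of Taylor series on a smaller disc. The map $E_{l-1}\mapsto E_l$ is the diagonal map $a^-(l)/a^-(l+\vartheta)$, followed by the identity plus a map of norm $O(1/l)$ that raises valuations. On multiples of $w^K$, its norm is thus at most $1-(3K-C)/l$ for large $l$, with $C$ independent of $K$. The remainder $E_l-\sum_{k<N}e_kl^{-k}$ obeys this recursion up to $O(l^{-N-1})$, and its first $K$ coefficients are $O(l^{-N})$. Choosing $3K-C>N$ shows that the remainder is $O(l^{-N})$.

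By Stirling's formula, $\psi_l\sim3\xi^{3l}\sum_kM_k(\xi^3)/\Gamma(3l+1-\alpha+k)$ uniformly, for suitable $\alpha$ and $M_k$. Cauchy's formula allows differentiation. Now sum over $l$, using $3\sum_ly^{3l}/\Gamma(3l+1-\nu)=y^\nu e^y(1+O(y^{-\infty}))$ as $y\to+\infty$.
\end{proof}

Fix $0<\varepsilon<1$. An \emph{$\varepsilon$-path} to $\rho\ne0$ is a broken line from $0$ to $\rho$ in the $\xi$-plane with three properties. Its first segment points towards $\rho$. All its segments make angles less than $\varepsilon$ with $\rho$. Finally, $t(\xi)$ continues along it without meeting a cone point, the ends excepted. Such paths always exist, since cone points can be met at only countably many values of $\xi$. At the end of the path, $t(\xi)$ has a limit on the sphere.

\begin{lemma}\label{along}
At an interior point $\xi$ of an $\varepsilon$-path to $\rho$, the continuation of $\psi$ satisfies
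\[
|\psi(t(\xi),z^3)|\le C_\xi(1+|z|)^C\exp\bigl(\max_j\Re(\zeta^j\rho z)+2\varepsilon|\rho z|\bigr)\qquad(z\in\C).
\]
If $t\to\infty$ at the end of the path, then $C_\xi=O(|\rho-\xi|^{-C})$. As $\rho z\to+\infty$, the expansion of Lemma~\ref{local} remains valid, with its coefficients continued analytically.
\end{lemma}

\begin{proof}
The vector $(\psi,z^{-1}\partial_\xi\psi,z^{-2}\partial_\xi^2\psi)$ is bounded at $|\xi|=1/|z|$. Beyond that point, it solves a system whose matrix is $z$ times a cyclic permutation matrix, plus $O(1/|\xi|)$, with a polynomially bounded source. The permutation matrix is normal, with eigenvalues $\zeta^j$. Gronwall's inequality gives the growth $\exp\int\max_j\Re(\zeta^jz\,d\xi)$, up to a power of $|z|$. Near $t=\infty$ the perturbation is $O(1/|\rho-\xi|)$ as long as $|\rho-\xi|\ge1/|z|$. After that, the usual estimate at a regular singular point applies.

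For $\rho z>0$, the maximum is attained at $j=0$. The last assertion follows by applying Gronwall's inequality to the difference between $\psi$ and a truncated formal solution, starting from a fixed point of the first segment.
\end{proof}

\subsection{What a pole reveals.}
Let $T(\rho)$ be the closed triangle with vertices $\zeta^j\rho$. A path $\gamma$ on $\Sigma$ from $t=0$ to $t=\infty$ defines a closed cycle $\hat\gamma=\gamma-\sigma\gamma$, which we push off the two ends by small arcs.

\begin{proposition}\label{pole}
Suppose that $f$ has no pole in $T(\rho)$, except perhaps at the vertices. Let $\gamma$ be an $\varepsilon$-path to $\rho$, with $\varepsilon$ small enough. Then $\rho$ is a pole of $f$ if and only if $\gamma$ ends at $t=\infty$. In that case there are finitely many complex numbers $z_i$ such that
\begin{equation}\label{period}
k\oint_{\hat\gamma}S_k=(1-\zeta^{-k})\sum_iz_i^k\qquad(k\ge1).
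\end{equation}
\end{proposition}

\begin{proof}
The polar parts of $f$ at the vertices add up to $\sum_j\int q(z)e^{z(\zeta^ju-\rho)}dz$, where $q$ is a polynomial and the integral is over $\rho z>0$. The rest, $f_1$, is holomorphic near $T(\rho)$. By Lemma~\ref{along}, the Borel transform $\Psi(y,t)=\sum(3l)!\,\psi_l(t)y^{-3l-1}$ extends to the complement of the $2\varepsilon|\rho|$-neighbourhood of $T(\rho)$. We have
\begin{equation}\label{rep}
\Phi(u,t)=\sum_{j=0}^2\int q(z)\psi(t,z^3)e^{z(\zeta^ju-\rho)}dz+\frac1{2\pi i}\oint f_1(u+y)\Psi(y,t)\,dy,
\end{equation}
first for small $u,t$, and then along $\gamma$ by continuation. The last term is holomorphic in a disc $|u|<u_0$ that does not depend on $t$.

Suppose that $q=0$ and $\gamma$ ends at infinity. Then Lemma~\ref{along} gives $\Phi_n(t)=O(|t|^C)$ with an exponent independent of $n$. This contradicts $\deg\Phi_n=n$.

Suppose now that $q\ne0$. Let $\delta=\rho-\xi$ be small, with $|\arg(\delta/\rho)|\le\pi/3$. Such points are reached by bending the end of $\gamma$ slightly, so Lemma~\ref{along} applies to them. Write $q\psi e^{-z\xi}\sim\sum_kg_k(\xi)z^{\nu-k}$, where $g_0\ne0$. Take $u=(1-h)\delta$ and let $h\to0^+$. For $j=1,2$, the quantity $(\delta-\zeta^ju)/\rho$ has positive real part and stays away from $0$. So the corresponding terms of~\eqref{rep} are smooth up to $h=0$, as one sees by integrating the asymptotic expansion term by term. Modulo smooth functions, the term $j=0$ has the expansion
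\[
\sum_kg_k(\xi)\,\delta^{k-\nu-1}\int_1^\infty y^{\nu-k}e^{-hy}dy .
\]
The $k$th integral has a nonzero singular part, a multiple of $h^{k-\nu-1}$ or of $h^{k-\nu-1}\log h$. Thus $\Phi(\cdot,t)$ is singular at $\delta$, and its singularity determines every $g_k\delta^{k-\nu-1}$. By~\eqref{conv}, $t\to\infty$ as $\delta\to0$.

Near the end, $t$ is then a function of $\delta^3$, while $\Phi$ is a function of $u^3$. Comparing the two sides of the sector shows that $g_k/g_0$ is multiplied by $\zeta^{-k}$ under $\delta\mapsto\zeta\delta$. Let the $z_i$ be the roots of $q$. The coefficient of $z^{-k}$ in $\log\sum_k(g_k/g_0)z^{-k}$ is $G_k-\frac1k\sum z_i^k$, where $G_k$ is the contribution of $\psi$, so that $dG_k=S_k$. Near $t=0$, the automorphism $\sigma$ multiplies $G_k$ by $\zeta^{-k}$, by Lemma~\ref{local}. Near $t=\infty$, it multiplies $G_k-\frac1k\sum z_i^k$ by $\zeta^{-k}$. Integration over $\hat\gamma$ gives~\eqref{period}.
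\end{proof}

\subsection{Enough poles.}

\begin{proposition}\label{sums}
There are finitely many distinct nonzero numbers $z_i$, and forms $\eta_i$ regular on $\Sigma^\circ$, such that $kS_k-\sum_iz_i^k\eta_i$ is exact for all $k\ge1$.
\end{proposition}

\begin{proof}
It suffices to show that the cycles in~\eqref{period} and their images under $\sigma$ span $H_1(\Sigma,\Q)$. All cone angles are less than $2\pi$, so shortest paths on the sphere are straight and have no cone point in their interior.

Let $\beta=2$. Proposition~\ref{pole}, applied to a shortest path from $0$ to $\infty$, shows that $f$ is not entire. A pole $\rho$ of least modulus gives a cycle with $\oint\omega=(1-\zeta)\rho\ne0$. This is enough in genus one.

Let $\beta\ne2$. We first describe the sphere, by the Delaunay argument of Masur and Smillie~\cite{MS}. Let $t_1$ be a zero of $\chi$ nearest to $0$, reached at $\xi_1$. The other zero is $1/t_1\ne t_1$. The function $t(\xi)$ is meromorphic in the disc $\mathbb D=\{|\xi|<|\xi_1|\}$ and omits both zeros there. It tends to $t_1$ at the vertices of $T=T(\xi_1)$.

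Suppose that $t(\xi)=t(\xi')^{\pm1}$ for two points of $T\cap\mathbb D$. Then $t=(t\circ g^{-1})^{\pm1}$ on $\mathbb D\cap g\mathbb D$, for a motion $g$ with $g\xi'=\xi$ and linear part $\pm\zeta^j$. If $g\mathbb D=\mathbb D$, the sign is $+$ and $\xi=\zeta^j\xi'$. Otherwise, neither of $T$, $gT$ has a vertex in the other's disc. The common chord then separates the triangles, and it must be an edge of both. For the sign $+$ this is impossible because $gT$ is a translate of $T$. For the sign $-$ it is impossible because $t_1\ne1/t_1$.

So $T/\langle\zeta\rangle$ embeds as a cap around $0$, disjoint from its image under $t\mapsto1/t$. Between the two caps lies a flat annulus with geodesic boundary, that is, a cylinder. If $T$ has inradius $\ell$, the cylinder has circumference $2\sqrt3\,\ell$. Let $L>2\ell$ be its height plus $2\ell$.

Let $\mathbf n$ be an outer unit normal of $T$, and put $\|\xi\|=\max_j\Re(\zeta^j\xi/\mathbf n)$. The function $\|\xi\|$ on the first cap extends to a height function on the sphere, going from $0$ to $L$, whose differential is piecewise of the form $\Re(\zeta^jd\xi/\mathbf n)$. Hence $\int\|d\xi\|\ge L$ on every path from $0$ to $\infty$. It follows that $f$ has no pole with $\|\rho\|<L$: otherwise, apply Proposition~\ref{pole} to such a pole of least modulus, and let $\varepsilon\to0$.

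When the cylinder is unrolled, $t=\infty$ appears at points $\mathbf n(L+iy)$, where $y$ runs through a progression of step $2\sqrt3\,\ell$. Two consecutive ones, $\rho_0$ and $\rho_1$, satisfy $|y|<\sqrt3L$. The segments $\gamma_0,\gamma_1$ leading to them cross the cylinder once and avoid the zeros of $\chi$. The triangles $T(\rho_0),T(\rho_1)$ lie in $\|\xi\|<L$, vertices excepted. So~\eqref{period} holds for $\hat\gamma_0$ and $\hat\gamma_1$.

The three lifts $\Gamma,\sigma\Gamma,\sigma^2\Gamma$ of the core of the cylinder cut $\Sigma$ into two pairs of pants. We have $\hat\gamma_1-\hat\gamma_0=\pm(1-\sigma)\Gamma$, and $\hat\gamma_0$ meets $\Gamma$ once. Hence $\hat\gamma_0,\hat\gamma_1$ form a basis of $H_1(\Sigma,\Q)$ over the field $\Q(\sigma)$.
\end{proof}

\section{Second step: reduction modulo primes}\label{primes}

We use two known theorems, for a curve over a number field. ``Almost all'' means all but finitely many.
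\begin{itemize}
\item[(A)] \emph{A rational differential form that is exact modulo almost all primes is exact.} This is due to the Chudnovskys and Andr\'e; see~\cite[Ch.~VIII]{An} and~\cite[\S2.4]{Bo}.
\item[(K)] \emph{A linear differential equation whose $p$-curvature is nilpotent modulo almost all primes has regular singularities with rational exponents} (Katz~\cite[Theorem~13.0]{Ka}).
\end{itemize}

\subsection{The forms $S_k$ are exact.}
We reduce modulo unramified primes of good reduction, of large residue characteristic $p$. The Cartier operator is
\[
\Car(g\,dt/t)=(g-\theta^{p-1}g)^{1/p}\,dt/t .
\]
Its kernel consists of the exact forms, and $\Car(G^{p-1}dG)=dG$. It sends a pole of order at most $p$ to an at most simple pole, and a pole of order $p+1$ to a double pole.

Call a form modulo $p$ \emph{trivial} if it equals $dG$, where $G$ is regular on $\Sigma^\circ$ with poles of order less than $p$. The poles of $dG$ are then those of $G$, with orders increased by one. In particular, a trivial form with at most simple poles is zero.

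\begin{lemma}\label{cartier}
Let $G$ be regular on $\Sigma^\circ$ in characteristic zero, with poles of order less than $p^2$. If $dG$ is integral at $p$, then the image under $\Car$ of its reduction is trivial.
\end{lemma}

\begin{proof}
Adjust $G$ by a constant so that $p^eG$ is integral with $e\ge0$ minimal. If $e=0$, the image is zero. Otherwise the reduction of $p^eG$ is nonconstant and has zero differential. So $p^eG=G_1^p+pG_2$, and $p^{e-1}dG=G_1^{p-1}dG_1+dG_2$. If $e\ge2$, applying $\Car$ gives $dG_1\equiv0$. The reduction of $p^eG$ is then a nonconstant $p^2$th power, which its poles forbid. So $e=1$, and the image is the trivial form $dG_1$.
\end{proof}

\begin{proposition}\label{exact}
The form $S_k$ is exact for every $k\ge1$.
\end{proposition}

\begin{proof}
Suppose that some $\eta_i$ in Proposition~\ref{sums} is not exact. All the data are defined over a finitely generated $\Q$-algebra, over which we may assume the de Rham cohomology of $\Sigma^\circ$ to be free. Specialize to a number field, keeping that form nonexact and the $z_i$ distinct and nonzero.

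Apply Lemma~\ref{cartier} to $\sum z_i^k\eta_i-kS_k$ with $k=pl$, where $l$ runs from $1$ to the number of the $z_i$. It shows that $\sum z_i^l\,\Car\eta_i$ is trivial. This form has at most simple poles, so it vanishes. By Vandermonde's determinant, $\Car\eta_i=0$ for all $i$ and almost all primes. This contradicts~(A).
\end{proof}

Until the end of Section~\ref{six}, we use only Proposition~\ref{exact}. Its conclusion is unaffected by a \emph{shift} $n\mapsto n+\hbox{const}$, which conjugates $H$ by a power of $t$. We shall show that it leaves six pairs $(a,b)$ up to shift. Once the sum of the roots of $a$ is fixed, this is a finite set. So, by specialization, \emph{we may assume that $a^\pm$ and $b$ have algebraic coefficients}.

\begin{lemma}\label{regular}
If $\beta=2$, then $c_2(-1)=0$. Hence $S_0=-dv/v-c_2\,dt/(3t\chi)$ always has at most simple poles.
\end{lemma}

\begin{proof}
Suppose that $\kappa=c_2(-1)\ne0$. Over $t=-1$, the function $v$ has a double pole, and $\theta$ raises pole orders by at most three. The most singular terms of~\eqref{ric} therefore obey $\chi r^3+\kappa r^2=z^3$. By Lagrange inversion, the leading term of $S_k$ is
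\[
-\frac1k\binom{k/3}{k+1}\kappa^{k+1}v^{2k+3}\frac{dt}t .
\]
Take a large prime $p=4k+3$. The coefficient is a unit at $p$, and the pole has order $p+1$. The other poles have order at most $k+1$. By Lemma~\ref{cartier}, $\Car S_k$ is the differential of a function with a single, simple pole. This is impossible in genus one.
\end{proof}

\subsection{A commutative problem.}

\begin{lemma}\label{classical}
There is an integer $N$ with the following property, over any algebraically closed field of characteristic $0$ or greater than $N$. Let $\mathsf A^\pm$ be monic cubics and let $\mathsf B=\beta y^3+\cdots$, with $\beta\ne-2$. Assume that $D(y,\Lambda)=(\Lambda-\mathsf B)^2-4\mathsf A^-\mathsf A^+$ does not have degree $5$ in $y$. Let $y=Zv+y_0+y_1Z^{-1}+\cdots$ solve
\[
t^{-1}\mathsf A^-(y)+\mathsf B(y)+t\,\mathsf A^+(y)=Z^3 .
\]
If the forms $y_k\,dt/t$, $1\le k\le N$, are trivial (exact, in characteristic $0$), then $\mathsf A^\pm=(y-y_*)^3$ and $\mathsf B=\beta(y-y_*)^3$ for a constant $y_*$.
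\end{lemma}

\begin{proof}
The hypothesis on $y_k$ provides a primitive whose degree is bounded in terms of $k$. The existence of such a primitive is a first-order condition on the coefficients. By compactness and the Lefschetz principle, we may work over $\C$ and assume that all the $y_k\,dt/t$, $k\ge1$, are exact.

Let $\Lambda=Z^3$ be large. After rescaling $y$ by $Z$, the curve $w^2=D$, where $w=t\mathsf A^+-t^{-1}\mathsf A^-$, is a small deformation of $\Sigma$ of the same genus. On every cycle, $\oint y\,dt/t=Z\oint\omega+\hbox{const}$. Differentiation with respect to $\Lambda$ gives $\oint dy/w=-\frac13Z^{-2}\oint\omega$. Riemann's bilinear relation then yields the area integral
\[
\iint_{\C}\frac{d^2y}{|D(y,\Lambda)|}=C\,|\Lambda|^{-4/3}.
\]
Regard $D$ as a binary sextic if $\beta\ne2$, and as a binary quartic if $\beta=2$. The integral is real analytic in $\Lambda$ off the zeros of the discriminant. By Fatou's lemma, it tends to infinity at those zeros. Hence the roots of $D$ are distinct for all $\Lambda\ne0$. They are therefore rational functions of $Z$, since the monodromy at infinity has order three.

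If $\deg_yD=6$, the roots are polynomials $\alpha_i\zeta^jZ+\alpha_i'$, for $i=1,2$. They do not collide for $Z\ne0$, so $\alpha_1'=\alpha_2'=:y_*$. If $\deg_yD=4$, two of the roots are polynomials $\alpha_1Z+\alpha_1'$ and $\alpha_2Z^3+\alpha_2'$, with $\alpha_1\alpha_2\ne0$. These do collide, so this case cannot occur.

If $\deg_yD=3$, no root may collide with $\infty$, so the leading coefficient is $-4\Lambda$. A root $y(Z)$ is a Laurent polynomial, and $y(Z)-y(\zeta Z)$ is a monomial. So $y=\alpha_1Z+y_*$, with $y_*\in\C[1/\Lambda]$. Since $D=\Lambda(\Lambda-4(y-y_*)^3)$ is a polynomial, $y_*$ is constant.

In both surviving cases, $D=(\Lambda-\beta(y-y_*)^3)^2-4(y-y_*)^6$, which gives the claim.
\end{proof}

\subsection{The periodic fraction.}
Modulo $p$, the coefficients of $J$ are periodic. Consider the cycle $\Z/p\Z$. Give an unmatched vertex $n$ the weight $\lambda-b(\nu+n)$, and an edge $\{n-1,n\}$ the weight $-a(\nu+n)$. The total weight of all matchings is invariant under $\nu\mapsto\nu+1$. It is therefore a polynomial $\Delta(\nu^p-\nu,\lambda)$, and $\Delta(Y,\lambda)=-\beta^pY^3+\cdots$ has degree at most three in $Y$. The link between such determinants and the $p$-curvature is known; see~\cite{BCS}.

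\begin{proposition}\label{periodic}
The roots of $a$ have rational differences. After a shift that makes them rational, modulo almost all primes $H$ has nilpotent $p$-curvature and
\[
\Delta(0,\lambda)=\begin{cases}\lambda^p&\hbox{if } p\equiv2\pmod 3,\\ \lambda\,(\lambda^{(p-1)/3}-h^p)^3&\hbox{if } p\equiv1\pmod3.\end{cases}
\]
In the second case, the constant $h$ is nonzero for infinitely many primes.
\end{proposition}

\begin{proof}
\emph{A cubic equation.} The field $\overline\F_p(\Sigma)((1/z))$ has dimension $p$ over the kernel of $\theta$. On it, $\nabla=\theta+r$ satisfies $\nabla^p-\nabla=Y$, where $Y=r^p+\theta^{p-1}r-r$. Extend scalars, and take an eigenvector $e$ of $\nabla$, with eigenvalue $\nu$. The vectors $t^ne$, $0\le n<p$, form a basis. In this basis $H$, with $\theta$ replaced by $\nabla$, is a periodic tridiagonal matrix. By~\eqref{ric}, it has the eigenvalue $z^3$. Expanding the determinant gives
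\[
t^{-p}\prod_na^-(\nu+n)+t^p\prod_na^+(\nu+n)=\Delta(Y,z^3).
\]
Each root $n_j$ of $a^\pm$ contributes a factor $Y-n_j^p+n_j$. Take the $p$th roots of all the coefficients of these series in $z$. We get
\begin{equation}\label{cubic}
t^{-1}\mathsf A^-(y)+t\,\mathsf A^+(y)+\beta y^3=\Delta_2y^2+\Delta_1y+\Delta_0,
\end{equation}
where $\Delta_i\in\overline\F_p[z^3]$, the cubics $\mathsf A^\pm$ have the roots $n_j-n_j^{1/p}$, and
\[
y\,\frac{dt}t=z^p\omega-z\,\Car\omega+\sum_{k\ge0}\bigl(z^{-pk}S_k-z^{-k}\Car S_k\bigr).
\]
By Lemma~\ref{cartier}, \emph{the coefficient of $z^{-k}$ in $y\,dt/t$ is trivial for $1\le k\le Np$}. Here $N\ge2$ is as in Lemma~\ref{classical}.

Let $j\in\{1,2\}$ satisfy $jp\equiv1\pmod3$. Since $v=v^{jp}\chi^{(jp-1)/3}$, we have $\Car\omega=hv^jdt/t$, where $h^p$ is the constant term of $\chi^{(jp-1)/3}$. If $\beta=2$ and $j=2$, this is a binomial coefficient divisible by $p$, so $h=0$.

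\emph{Some nontrivial forms.} The forms $v\,dt/t$ and $v^2dt/t$ are nontrivial, since each is holomorphic or has a single double pole. If $\beta\ne2$, so is $(v^4+\kappa v)\,dt/t$, for any constant $\kappa$. Indeed, a primitive would have the same poles as $v$, so it would be a linear function of $v$. But $dv=-\frac13v^4(t-t^{-1})\,dt/t$ is not proportional to our form.

\emph{Cardano's formul{\ae}.} Split $y=y_0+U+V$, according as the exponent of $z$ is congruent to $0$, $p$ or $2p$ modulo~3. A logarithmic derivative has zero $p$-curvature, so~\eqref{wr} shows that $y_0\,dt/t=S_0-\Car S_0$ does not depend on $z$. The three roots of~\eqref{cubic} are the $y(\zeta^jz)$. Hence $\Delta_2$ is constant and, up to terms independent of $z$,
\[
3UV=v^3\Delta_1,\qquad U^3+V^3=v^3(\Delta_0+y_0\Delta_1).
\]
Moreover, $U=Zv+O(1/z)$ and $V=-\epsilon zv^2+O(1/z)$. Here $(Z,\epsilon)=(z^p-hz,0)$ if $p\equiv1$, and $(Z,\epsilon)=(z^p,h)$ if $p\equiv2$.

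Suppose that the leading term of $V+\epsilon zv^2$ has degree greater than $-p$. The first relation makes its coefficient a constant multiple of $v^2$, which contradicts triviality. So $V=-\epsilon zv^2+O(z^{-p})$ and $\Delta_1=-3\epsilon zZ+\hbox{const}$. The second relation becomes
\[
U^3=v^3\bigl(Z^3+(\Delta_0-Z^3)-3\epsilon y_0z^{p+1}+\epsilon^3v^3z^3+O(1)\bigr).
\]
Let $d=\deg_z(\Delta_0-Z^3)$. If $d>p+1$, or if $\epsilon=0$ and $d>0$, the leading term of $U-Zv$ is a constant multiple of $vz^{d-2p}$. This again contradicts triviality. If $\epsilon\ne0$ and $d\le p+1$, the coefficient of $z^{3-2p}$ in $U$ is $\frac13\epsilon^3v^4+\kappa v$ for a constant $\kappa$. As $\beta\ne2$ in this case, we have a third contradiction. Therefore $\epsilon=0$, and both $\Delta_1$ and $\Delta_0-Z^3$ are constants.

\emph{Conclusion.} Equation~\eqref{cubic} now has the shape of Lemma~\ref{classical}. Degree $5$ is excluded, because $y_0\,dt/t$ has at most simple poles by Lemma~\ref{regular}. The coefficients of $z^{-p},z^{-2p},\ldots,z^{-Np}$ show in turn that the forms $y_k\,dt/t$ are trivial. By the lemma, $n_j-n_j^{1/p}$ does not depend on $j$. So $n_i-n_j$ lies in $\F_p$ modulo almost all primes, and it is rational by Chebotarev's theorem.

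After the shift, $y_*=0$ and~\eqref{cubic} is $\chi y^3=Z^3$. This gives $\Delta(0,\lambda)$. The eigenvalues of the $p$-curvature of $H-z^3$ are the $Y(\zeta^jz)$. So its characteristic polynomial is $Y^3-\Delta(0,z^3)/\chi^p$, which is $Y^3$ at $z=0$. Finally, $\Car\omega=0$ for large $p\equiv2$, while $\omega$ is not exact. The last assertion follows from~(A).
\end{proof}

Let $\tau_k$ be a polynomial such that $\tau_k(n+1)-\tau_k(n)$ is the total weight of the paths of length $k$ from altitude $n$ back to $n$, with steps $0,\pm1$ and no floor. An ascent has weight~$1$. A level step and a descent from altitude $j$ have weights $b(j)$ and $a(j)$. In particular, $\tau_1(n+1)-\tau_1(n)=b(n)$.

\begin{proposition}\label{roots}
Each $\tau_k$, $k\ge1$, takes the same value at all the roots of $a$. After a shift, these roots lie in $\{0,\frac13,\frac23,1\}$.
\end{proposition}

\begin{proof}
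Make the roots rational. Modulo $p$, they cut the cycle $\Z/p\Z$ into intervals, and $\Delta(0,\lambda)$ is the product of the characteristic polynomials of the corresponding tridiagonal blocks. For $3k<p-1$, we may take $\tau_k$ integral at $p$. The $k$th power of the block between two consecutive roots $n_i,n_j$ then has trace $\tau_k(n_j)-\tau_k(n_i)$. For $p\equiv2$, every block is nilpotent. So these differences vanish modulo infinitely many primes, and they are zero.

Now take a large $p\equiv1$ with $h\ne0$. In each block, the power sums of the eigenvalues vanish for $1\le k<(p-1)/3$. By Fourier inversion, all the roots of $\lambda^{(p-1)/3}=h^p$ have the same multiplicity $k_i$ in the $i$th block, and $\sum k_i=3$. Only one block has the eigenvalue $0$. Each of the others has length $k_i(p-1)/3\equiv-k_i/3$. Going round the cycle from the end of the exceptional block, we see that the roots lie in a translate of $\{0,-\frac13,-\frac23,-1\}$ modulo $p$. Since $p$ is large, the same holds in $\Q$.
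\end{proof}

\section{Third step: the count}\label{count}

\subsection{The six families.}\label{six}
Shift $n$ and put $X=3n$, so that
\[
3^6a=\prod_{j=1}^6\bigl(X-\tfrac32-X_j\bigr),\quad\sum X_j=0,\qquad
3^3b=\beta X^3+\beta_1X^2+\beta_2X+\beta_3 .
\]
Let $N_k=\sum X_j^k$. By Proposition~\ref{roots}, the $X_j$ are a translate of a \emph{pattern} of six digits $k_j\in\{0,1,2,3\}$. Note that $6N_2=\sum_{i<j}(k_i-k_j)^2$ is an integer. We also have $c_2=\frac13\beta_1+\kappa(t-t^{-1})$, with $\kappa$ rational.

We now compute $S_1$ and $S_2$ modulo exact forms. Put $p_i=c_i/\chi$. Removing the second-order term brings $Hy=z^3y$ to the form $(\theta^3+P\theta+Q)y=z^3v^3y$, with
\[
P=p_1-\tfrac13p_2^2-\theta p_2,\qquad Q=p_0-\tfrac13p_1p_2+\tfrac2{27}p_2^3-\tfrac13\theta^2p_2 .
\]
The recursion~\eqref{ric} then gives
\[
-3S_1\equiv\bigl(P-(\theta v/v)^2\bigr)v^{-1}dt/t,\qquad-3S_2\equiv\bigl(Q-\tfrac12\theta P\bigr)v^{-2}dt/t .
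\]
Let $[n]$ be the class of $v^ndt/t$, for $3\nmid n$. The form $(t-t^{-1})v^ndt/t$ is exact, and
\begin{equation}\label{leg}
n\,[n]-(2n+3)\beta\,[n+3]+(n+3)(\beta^2-4)[n+6]=0 .
\end{equation}
After integration by parts, the exactness of $-324S_1$ and $-972S_2$ reads
\begin{equation}\label{two}
\begin{aligned}
0&=3(\tfrac{15}2-N_2)([-1]-\beta[2])+12\beta_2[2]-4\beta_1^2[5],\\
0&=12\beta_3[1]-2N_3([-2]-\beta[1])-4\beta_1\beta_2[4]\\
&\qquad+\beta_1(N_2-\tfrac92)([1]-\beta[4])+\tfrac89\beta_1^3[7].
\end{aligned}
\end{equation}

\smallskip\noindent\emph{The case $\beta\ne2$ does not occur.}
Put $\gamma=\beta/\sqrt{\beta^2-4}$ and $d=2\beta_1/\sqrt{\beta^2-4}$. At a zero of $\chi$, the operator $H$ has the exponent $2-\kappa\pm d/6$. So $d$ is rational, by~(K). The classes $[1],[4]$ are independent, as in the proof of Proposition~\ref{periodic}. So are $[-1],[2]$, by the same argument with $1/v$ in place of $v$. With~\eqref{leg}, Equations~\eqref{two} become
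\[
\begin{gathered}
6N_2=45-d^2,\qquad 12\beta_2=\beta d^2,\\
18N_3=\gamma d(d^2-27),\qquad 12\beta_3=\beta_1(\tfrac29d^2-3)-\beta N_3 .
\end{gathered}
\]
In particular, $d$ is an integer. By Proposition~\ref{roots} for $\tau_1$, the polynomial
\[
\Pi(X)=\gamma X^4+\tfrac23dX^3+\tfrac16\gamma(d^2-27)X^2+\bigl(\tfrac1{27}d^3-2d-\tfrac13\gamma N_3\bigr)X
\]
takes the same value at all the $X_j$. Indeed, $\Pi(X+\frac32)-\Pi(X-\frac32)=324\,b/\sqrt{\beta^2-4}$.

These conditions are invariant under $(\gamma,d)\mapsto(-\gamma,-d)$ and under $(X_j,d)\mapsto(-X_j,-d)$. Up to translation and reflection, thirteen patterns make $45-6N_2$ a square. Two of them, $000003$ and $011133$, have $d=0$ and $N_3\ne0$, which is impossible. For the other eleven, the table gives $\gamma$ and the divided difference $[\Pi]$ of $\Pi$ at the two smallest distinct $X_j$.
\[\small
\begin{array}{cccc|cccc}
\hline
\hbox{pattern}&d&\gamma&[\Pi]&\hbox{pattern}&d&\gamma&[\Pi]\\ \hline
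000111&6&0&-3&001113&3&-2&-3\\
000002&5&-8&-13&000113&2&-76/23&-11/23\\
000112&5&-14/5&-13/5&001123&2&-32/23&-103/23\\
000122&4&-13/22&-93/22&000013&1&-8&19\\
011113&4&-41/22&7/22&001223&1&-4/13&-21/13\\
000222&3&0&-3&&&&\\ \hline
\end{array}
\]
The divided difference is never zero, so all the patterns are excluded.

\smallskip\noindent\emph{The case $\beta=2$.}
Here $\beta_1=0$, by Lemma~\ref{regular}. Also $[-1]=-2[2]\ne0$ and $[-2]=[1]\ne0$. So~\eqref{two} determines $b$ from $a$:
\[
\beta_2=\tfrac{15}2-N_2,\qquad\beta_3=-\tfrac16N_3 .
\]
At $t=-1$, one exponent of $H$ is $0$. The squared difference of the other two is $(2N_2+4\beta_2-18)/9=(12-2N_2)/9$. By~(K) this is a rational square, which forces $6N_2\in\{9,24,33,36\}$. The corresponding patterns are
\[
011223,\quad001122,\quad000111,\quad000222,\quad001113,\quad022233 .
\]
With the above values of $\beta_2,\beta_3$, these give exactly the families I--VI. Thus, after rescaling, $J$ has the coefficients~\eqref{shift} for some complex $m$.

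\subsection{The starting point.}
The values of $m$ in Figure~\ref{list} are precisely the roots of $A$ such that $A(m+3n)\ne0$ for all $n\ge1$. It remains to prove that $A(m)=0$.

Put $x^3=-z^{-3}$. For a series $G=\sum g_lz^{-3l}$, write $\As G=\sum_rw_rz^{\nu-r}$ if
\[
g_l\sim\sum_{r\ge0}w_r\int_0^\infty z^{3l+\nu-r}e^{-\varrho z}dz\qquad(l\to\infty).
\]
A convergent series has $\As G=0$. In a convolution of such rapidly growing sequences, only the terms near the two ends count. Hence $\As$ obeys the product and quotient rules of a derivation. This is Bender's theorem~\cite{Be}, in the formulation of Borinsky~\cite{Bor}. If $f$ is meromorphic and $\As J$ exists, then $\As J$ is a polynomial, which is read off the polar part of $f$ at $\varrho$.

Let $m\notin\Z$ for the moment. In the disc $|u|\le\varrho$, the function $u^{-m}\phi_m$ is singular only at the poles of $s$. Indeed, at $s^3=1$ the hypergeometric factor has exponents in $\{0,\frac13,\frac23\}$, so it is holomorphic in $u$. At a pole of $s$, the classical connection formula writes $\phi_m$ as a holomorphic function plus
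\[
\pm\frac{\Gamma(\frac{m+3-i}3)\,\Gamma(\frac{m+k-g}3)}{\Gamma(\frac{m+k}3)\,\Gamma(\frac{m+3-i-g}3)}\;s^{m-g}c^j\bigl(1+O(s^{-3})\bigr),
\]
up to a cube root of unity. The coefficients of the last series are rational in $m$. Darboux's method and the triplication formula give
\begin{equation}\label{asym}
\As Q_m=K(m)\,z^{2m+j-g-1}\bigl(1+O(1/z)\bigr),\qquad
K(m)=\frac{C_0\,C_1^m}{\prod_{A(\alpha)=0}\Gamma(\frac{m+3-\alpha}3)}.
\end{equation}
Here $C_0C_1\ne0$, the roots $\alpha$ are counted with multiplicity, and the series again has coefficients rational in $m$. The expansion is locally uniform for $m\notin\Z$, and the coefficients of $Q_m$ are polynomials in $m$. By the maximum principle, the expansion extends to every $m$, and its coefficients are entire functions of $m$.

Both $Q_m$ and $\As Q_m$ satisfy~\eqref{rec}. So $W_m=Q_{m-3}\,\As Q_m-Q_m\,\As Q_{m-3}$ satisfies $W_m=A(m+3)z^{-6}W_{m+3}$. The coefficients of the series $W_m/(K(m)z^{2m+j-g-1})=1+O(1/z)$ are therefore rational and periodic in $m$, hence constant. At a value of $m$ from Figure~\ref{list}, $K(m)\ne0$ and $W_m=\As Q_m$ is a polynomial. So this series terminates.

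Return to our fraction $J=Q_m/Q_{m-3}$, and suppose that $A(m)\ne0$. Then $A(m+3n)\ne0$ for all $n\ge0$, so $K(m)$ and $K(m-3)$ are nonzero. The quotient rule gives
\[
Q_{m-3}^2=W_m/\As J .
\]
The right-hand side is a rational function, so $Q_{m-3}$ converges. This contradicts~\eqref{asym}, because $K(m-3)\ne0$. Theorem~\ref{main} is proved.\qed

\section{Further connections}\label{further}

\subsection{Repeated permutations.}
In~\cite{CF}, the two kinds of $3$-repeated permutations are counted by fractions with the numerators of $\sm$ and $\cm$, but with $b(n)=2(3n+1)^3$ and $b(n)=(3n)^3+(3n+1)^3$. A marking called polarization is introduced there to recover Dixon's functions. Neither of the unpolarized fractions is in Figure~\ref{list}. So Theorem~\ref{main} shows that some such correction is unavoidable: neither exponential generating function is meromorphic in the plane.

\subsection{Middle convolution.}
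The passage from $s^mc^j$ to $\tau^{m/3}$ in Section~\ref{fourteen} is an Euler transform, and the construction is an instance of Katz's middle convolution~\cite{Ka2}. Third-order equations with three singular points are studied from that viewpoint in~\cite{HOSY}. The periods of the $S_k$ are the coefficients introduced by Voros~\cite{Vo}; for third-order equations of this kind, see Hollands and Neitzke~\cite{HN}.

\begin{Note} \emph{The lattice $E_6$.}
Attach to each family the vectors $(X_1,\ldots,X_6;\pm\sqrt{6-N_2})$, with the $X_j$ in any order. This gives $360+180+40+20+60+60=720$ vectors. They are the vectors of squared length~6 in the root lattice $E_6\supset A_5\oplus A_1$. Conrad's two families account for $540$ of them, and the remaining $180$ led us to the new fractions. The proofs do not depend on this observation.
\end{Note}

\subsection*{Conclusion.}
The cubic--sextic fractions that come from meromorphic functions are now all known, and every one of them belongs to the Fermat cubic. We have not classified the fractions in $x^r$ with coefficients of degrees $r$ and $2r$, for $r\ge4$. One obstacle is the analogue of Lemma~\ref{classical}: when $\beta=2$, the curve $w^2=D$ may then have larger genus than $\Sigma$, and the area argument no longer applies as it stands.

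\begin{thebibliography}{99}
\bibitem{An} Y. Andr\'e, \emph{G-functions and geometry}, Vieweg, 1989.
\bibitem{BF} R. Bacher and P. Flajolet, \emph{Pseudo-factorials, elliptic functions, and continued fractions}, Ramanujan J. \textbf{21} (2010), 71--97.
\bibitem{Be} E. A. Bender, \emph{An asymptotic expansion for the coefficients of some formal power series}, J. London Math. Soc. (2) \textbf{9} (1975), 451--458.
\bibitem{Bor} M. Borinsky, \emph{Generating asymptotics for factorially divergent sequences}, Electron. J. Combin. \textbf{25} (2018), no.~4, P4.1.
\bibitem{Bo} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001), 161--221.
\bibitem{BCS} A. Bostan, X. Caruso, and \'E. Schost, \emph{A fast algorithm for computing the characteristic polynomial of the $p$-curvature}, Proceedings of ISSAC 2014.
\bibitem{Co} H. Cohen, \emph{Continued fractions of polynomial type: theory and encyclopedic dictionary}, arXiv:2607.06581.
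\bibitem{CF} E. van Fossen Conrad and P. Flajolet, \emph{The Fermat cubic, elliptic functions, continued fractions, and a combinatorial excursion}, S\'em. Lothar. Combin. \textbf{54} (2006), B54g.
\bibitem{Di} A. C. Dixon, \emph{On the doubly periodic functions arising out of the curve $x^3+y^3-3\alpha xy=1$}, Quart. J. Pure Appl. Math. \textbf{24} (1890), 167--233.
\bibitem{GLRV} J. Gilewicz, E. Leopold, A. Ruffing, and G. Valent, \emph{Some cubic birth and death processes and their related orthogonal polynomials}, arXiv:math-ph/0511089.
\bibitem{HOSY} Y. Haraoka, H. Ochiai, T. Sasaki, and M. Yoshida, \emph{Fuchsian differential equations of order $3,\ldots,6$ with three singular points and an accessory parameter II, Equations of order~3}, arXiv:2307.01360.
\bibitem{HN} L. Hollands and A. Neitzke, \emph{Exact WKB and abelianization for the $T_3$ equation}, arXiv:1906.04271.
\bibitem{Ka} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.
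\bibitem{Ka2} N. M. Katz, \emph{Rigid local systems}, Princeton University Press, 1996.
\bibitem{MS} H. Masur and J. Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. \textbf{134} (1991), 455--543.
\bibitem{Ro} L. J. Rogers, \emph{On the representation of certain asymptotic series as convergent continued fractions}, Proc. London Math. Soc. (2) \textbf{4} (1907), 72--89.
\bibitem{St} T. J. Stieltjes, \emph{Sur la r\'eduction en fraction continue d'une s\'erie proc\'edant suivant les puissances descendantes d'une variable}, Ann. Fac. Sci. Toulouse \textbf{3} (1889), H1--H17.
\bibitem{Vo} A. Voros, \emph{The return of the quartic oscillator. The complex WKB method}, Ann. Inst. H. Poincar\'e A \textbf{39} (1983), 211--338.
\end{thebibliography}

\end{document}
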